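\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Noether-Lefschetz loci determine families of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a 1-parameter family of $K3$ surfaces, the Picard rank jumps at a countable dense set of parameters. We prove that this set determines the family up to isogeny, apart from exceptions governed by $SL_2$. In particular, the nonsingular members of a Lefschetz pencil of quartics can be recovered from the set of jumping parameters. For families over number fields, complete or not, we show that only $O(B^\epsilon)$ of the Noether-Lefschetz points of discriminant at most $B$ satisfy a second, independent Noether-Lefschetz condition, with no restriction on the size of the second class. The main step is a polynomial bound for all the extra classes on a fiber in terms of the smallest one. The finiteness predicted by the Zilber-Pink conjecture is not obtained.
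\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Jumping fibers}
Let $C$ be a nonsingular irreducible complex curve, not necessarily complete. By a {\em family} we mean a smooth projective morphism
$$\pi: X\to C$$
with $K3$ fibers and nonconstant period map. The non-isotrivial quasi-polarized families of Maulik and Pandharipande \cite{MP} have this form after finitely many fibers are removed. So do Lefschetz pencils of quartics.

Let $\rho$ be the Picard rank of a very general fiber, and let
$$T\subset R^2\pi_*\Z$$
be the orthogonal complement of the very general Picard lattice. The local system $T$ has rank $b=22-\rho$ and signature $(2,b-2)$. The extra classes over a point $\xi\in C$ form a negative definite lattice
$$N_\xi=\mathrm{Pic}(X_\xi)\cap T_\xi .$$
The {\em Noether-Lefschetz locus} is the set
$$\NL(\pi)=\{\,\xi\in C\ |\ N_\xi\neq 0\,\}.$$
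We measure a point $\xi\in\NL(\pi)$ by
$$\Delta(\xi)=\min\{\,-\lan\beta,\beta\ran\ |\ 0\neq\beta\in N_\xi\,\}\geq 2.$$
If $\rho=1$ and the polarization has degree $l$, then $\NL(\pi)$ is the union of the preimages of the divisors $D_{h,d}$ of \cite{MP}, and $\Delta(\xi)$ is within a factor $l$ of the least discriminant of such a divisor through $\xi$.

The {\em number} of Noether-Lefschetz points of each discriminant is computed in \cite{MP} by a modular form, which in turn governs the Gromov-Witten theory of $X$ in fiber classes. These numbers are deformation invariants. For example, they are the same for all Lefschetz pencils of quartics. Our subject is the {\em position} of the points. We show that the set $\NL(\pi)$, with no record of discriminants or multiplicities, remembers the family.

\subsection{A Torelli theorem}
Let $M\subset SO(T_\Q)$ be the identity component of the Zariski closure of the monodromy. We call $\pi$ {\em small} if the Lie algebra of $M_\R$ has an ideal isomorphic to $\mathfrak{sl}_2(\R)$. A family with $M=SO(T_\Q)$ and $\rho\leq 17$ is not small.

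The data of a second family $\pi':X'\to C$ will be marked by primes. The families $\pi$ and $\pi'$ are {\em isogenous} if $T_\Q$ and $T'_\Q$ become isomorphic variations of Hodge structure on a finite \'etale cover of $C$. The isomorphism is not required to be an isometry.

\begin{Theorem}\label{t1}
Let $\pi$ and $\pi'$ be families over $C$, and assume $\pi$ is not small. The following are equivalent:
\begin{enumerate}
\item[(i)] $\NL(\pi)\cap U\subset \NL(\pi')$ for some nonempty Euclidean open set $U\subset C$,
\item[(ii)] $\NL(\pi)=\NL(\pi')$,
\item[(iii)] $\pi$ and $\pi'$ are isogenous.
\end{enumerate}
\end{Theorem}

Small families have to be excluded. Let $E_\xi$ be a varying elliptic curve, and let $E_0$ be a fixed curve with complex multiplication. The Kummer surface of $E_\xi\times E_0$ jumps when $E_\xi$ is isogenous to $E_0$, and then the Kummer surface of $E_\xi\times E_\xi$ jumps as well. The two transcendental lattices have ranks 4 and 3.

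\subsection{Second jumps}
Let $M^+\subset M\times M'$ be the identity component of the Zariski closure of the monodromy of $T\oplus T'$. The families are {\em independent} if
$$M^+=M\times M'.$$
We will see that condition (i) of Theorem \ref{t1} fails for every independent pair, small or not. Over number fields, there is a much more precise statement.

\begin{Theorem}\label{t2}
Let $\pi$ and $\pi'$ be independent families defined over $\Qb$. For every $\epsilon>0$,
$$\#\{\,\xi\in\NL(\pi)\cap\NL(\pi')\ |\ \Delta(\xi)\leq B\,\}=O(B^\epsilon).$$
\end{Theorem}

The same bound holds for a second jump within one family.

\begin{Theorem}\label{t3}
Let $\pi$ be a family defined over $\Qb$ with $M=SO(T_\Q)$. For every $\epsilon>0$,
$$\#\{\,\xi\in\NL(\pi)\ |\ \mathrm{rank}\,N_\xi\geq 2,\ \Delta(\xi)\leq B\,\}=O(B^\epsilon).$$
\end{Theorem}

Hence, if also $\rho=1$, all but $O(B^\epsilon)$ of the fibers counted by the Noether-Lefschetz numbers of discriminant at most $B$ have Picard rank exactly 2. Over $\com$, we deduce the following result.

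\begin{Corollary}\label{c1}
If $M=SO(T_\Q)$, the parameters of the fibers of Picard rank exactly $\rho+1$ are dense in $C$ in the Euclidean topology.
\end{Corollary}

In Theorems \ref{t2} and \ref{t3}, only the first class is assumed to be bounded. A priori, every Noether-Lefschetz fiber could carry a second class far too large to be detected by a count of lattice points. We rule this out by an arithmetic argument.

\begin{Theorem}\label{t4}
Let $\pi$ and $\pi'$ be any two families over $C$ defined over $\Qb$, possibly equal. There is a constant $c$ such that, for all $\xi\in\NL(\pi)$, the space $N'_\xi\otimes\Q$ is spanned by classes $\gamma\in N'_\xi$ satisfying
$$-\lan\gamma,\gamma\ran\leq\Delta(\xi)^c.$$
\end{Theorem}

\subsection{Quartic pencils}
For a Lefschetz pencil of quartics in $\proj^3$, the Noether-Lefschetz locus is the subset of $\proj^1$ of parameters of the nonsingular members containing a curve which is not cut out by another surface. Here, isogeny can be improved to isomorphism.

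\begin{Corollary}\label{c2}
Let two Lefschetz pencils of quartics be parameterized by $\proj^1$. Suppose the Noether-Lefschetz locus of the first is contained in that of the second over some open disk. Then the singular members occur at the same parameters, and the two members over every other parameter are projectively equivalent.
\end{Corollary}

\subsection{Earlier work}
The density of $\NL(\pi)$ goes back to Green and Oguiso, see \cite{Og} and \cite[Proposition 17.20]{Vo}. Tayou \cite{Ta} proved equidistribution when the points are ordered by discriminant. Equidistribution does not compare two families as in Theorem \ref{t1}, since the two orderings need not be related.

The closest predecessor of Theorem \ref{t1} is due to Baldi, Miller, Stover, and Ullmo \cite[Theorem 6.4]{BMSU}. They recover a variation of Hodge structure up to isogeny from the components of its Hodge locus of positive period dimension. A curve has no such components. Theorem \ref{t1} treats the remaining case of isolated points for $K3$ surfaces.

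The Zilber-Pink conjecture predicts that the sets in Theorems \ref{t2} and \ref{t3} are finite even with no bound on $\Delta$. Finiteness of this kind has been proven for asymmetric curves in $Y(1)^n$ by Habegger and Pila \cite{HP1}, and for certain loci on degenerating curves in $\mathcal{A}_2$ by Daw and Orr \cite{DO}. Recent preprints treat all Hodge generic curves in $\mathcal{A}_2$ over $\Qb$ \cite{OA} and in $Y(1)^3$ \cite{Pa}. Our results require neither a degeneration nor a period domain of low dimension, but they fall short of finiteness, see Section \ref{fin}.

The use of endomorphism estimates together with o-minimal counting follows the strategy of Pila and Zannier \cite{PZ} as developed in \cite{HP1,HP2}. Our height bound adapts two classical ideas. The first is Kronecker's description of singular moduli as roots of a modular equation restricted to the diagonal. The second is the estimation of heights of modular equations by interpolation, used by Cohen \cite{Co} and, for PEL Shimura varieties, by Kieffer \cite{Ki}.

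\subsection{Outline}
The Hodge theory needed is collected in Section \ref{mon}. In Section \ref{hts}, we bound the heights of Noether-Lefschetz points and prove Theorem \ref{t4}. Theorems \ref{t2} and \ref{t3} are proven in Section \ref{cnt}. A specialization argument in Section \ref{spe} yields Theorem \ref{t1} and Corollary \ref{c1}. Quartics are treated in Section \ref{qua}.

\section{Periods and monodromy}\label{mon}

\subsection{The transcendental part}
We identify $T$ with a fixed lattice on the universal cover $\widetilde{C}$ and write
$$\omega:\widetilde{C}\to\proj(T_\com)$$
for the period map. At a very general point, $T_\Q$ is an irreducible Hodge structure with no nonzero Hodge class. In particular, $\lan\beta,\omega\ran$ does not vanish identically for any nonzero $\beta\in T_\Q$.

\begin{Lemma}\label{top}
A smooth projective $K3$ fibration over $C$ has nonconstant period map if and only if its monodromy is infinite. In that case, $T^\perp$ is the lattice of classes with finite monodromy orbit.
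\end{Lemma}

\begin{proof}
If the period map is constant, the monodromy preserves the Hodge metric and a lattice, so is finite. The converse follows from the theorem of the fixed part \cite{Sc}.

The monodromy of $T^\perp$ fixes an ample class whose orthogonal complement in $T^\perp$ is definite, and hence is finite. By the theorem of the fixed part, the classes of $T_\Q$ with finite orbit form a Hodge substructure. The substructure is proper, so vanishes by irreducibility.
\end{proof}

\subsection{Monodromy groups}\label{zar}
Let $E$ be the algebra of Hodge endomorphisms of $T_\Q$ at a very general point, and let $\mathsf{H}$ be the Hodge group there. We use two standard results.
\begin{enumerate}
\item[(a)] By Zarhin \cite{Za}, $E$ is a totally real or CM field, and $\mathsf{H}$ is the restriction of scalars to $\Q$ of the corresponding special orthogonal or unitary group of the $E$-vector space $T_\Q$.
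\item[(b)] By Deligne and Andr\'e \cite{An1}, $M$ is a normal subgroup of the derived group $\mathsf{H}^{der}$.
\end{enumerate}
By (a), the Lie algebra of $\mathsf{H}^{der}_\R$ is the sum of a compact Lie algebra and a single summand
$$\mathfrak{g}_0=\mathfrak{so}(2,k)\quad\text{or}\quad\mathfrak{g}_0=\mathfrak{su}(1,k).$$
The group $M_\R$ is not compact by Lemma \ref{top}. The algebras $\mathfrak{so}(2,1)$, $\mathfrak{so}(2,2)$, and $\mathfrak{su}(1,1)$ are sums of copies of $\mathfrak{sl}_2(\R)$ and give small families. In the remaining cases,
\begin{equation}\label{list}
\mathfrak{g}_0=\mathfrak{so}(2,k),\ k\geq 3,\qquad\text{or}\qquad \mathfrak{g}_0=\mathfrak{su}(1,k),\ k\geq 2,
\end{equation}
the Lie algebra of $\mathsf{H}^{der}$ is simple over $\Q$. Then $M=\mathsf{H}^{der}$, and the family is not small.

In every case, (b) gives a splitting $\mathsf{H}^{ad}=M^{ad}\times\mathsf{H}_1$. The component of the period map belonging to $\mathsf{H}_1$ has finite monodromy and is therefore constant. Hence, $\omega(\widetilde{C})$ lies in a single orbit of $M(\com)$.

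\subsection{The closure of the period curve}\label{clo}
Given two families, let
$$\Omega\subset\proj(T_\com)\times\proj(T'_\com)$$
be the Zariski closure of the image of $(\omega,\omega')$. The variety $\Omega$ is irreducible and invariant under $M^+(\com)$. For $(\beta,\gamma)\in T_\com\times T'_\com$, let
$$\Omega(\beta,\gamma)=\Omega\cap(\beta^\perp\times\gamma^\perp).$$
Call $(\beta,\gamma)$ {\em proper} if $\Omega(\beta,\gamma)$ is empty or of codimension at least 2 in $\Omega$. By semicontinuity of fiber dimension, the proper pairs form a Zariski open set.

\begin{Lemma}\label{prop}
{\em (i)} If $\pi$ and $\pi'$ are independent, every pair of nonzero rational vectors is proper.

{\em (ii)} If $\pi=\pi'$ and $M=SO(T_\Q)$, every pair spanning a nondegenerate plane is proper.
\end{Lemma}

\begin{proof}
Let $\Omega_1$ and $\Omega_2$ be the Zariski closures of the images of $\omega$ and $\omega'$. By Section \ref{zar}, these are closures of single orbits of $M(\com)$ and $M'(\com)$. In case (i), invariance under $M\times M'$ gives
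$$\Omega=\Omega_1\times\Omega_2.$$
Since $\Omega_1\not\subset\beta^\perp$ and $\Omega_2\not\subset\gamma^\perp$, the pair is proper.

In case (ii), $\Omega$ is the diagonal copy of the quadric of isotropic lines in $T_\com$. The locus $\Omega(\beta,\gamma)$ is the quadric of a nondegenerate subspace of codimension 2.
\end{proof}

\subsection{Dependent families}

\begin{Proposition}\label{dep}
If $\pi$ is not small and the pair $\pi,\pi'$ is not independent, then $\pi$ and $\pi'$ are isogenous.
\end{Proposition}

\begin{proof}
The Lie algebra $\mathfrak{m}^+\subsetneq\mathfrak{m}\oplus\mathfrak{m}'$ surjects onto both summands, and $\mathfrak{m}$ is simple. By Goursat's lemma, $\mathfrak{m}$ is a quotient of $\mathfrak{m}'$. So $\mathfrak{m}'_\R$ has a noncompact simple ideal different from $\mathfrak{sl}_2(\R)$, and $\pi'$ also falls under \eqref{list}. Hence, $\mathfrak{m}'$ is simple and $\mathfrak{m}^+$ is the graph of an isomorphism. The isomorphism identifies $\mathfrak{g}_0$ with $\mathfrak{g}'_0$.

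After a finite \'etale cover, we may assume the monodromy lies in $M^+$. Consider the eigenspace decompositions
$$T_\com=\bigoplus_{\sigma:E\to\com}T_\sigma,\qquad T'_\com=\bigoplus_{\tau:E'\to\com}T'_\tau .$$
In each, the summands are irreducible, pairwise non-isomorphic representations of $\mathfrak{m}^+_\com$ and are complex variations of Hodge structure. The summand containing $H^{2,0}$ is the standard representation of $\mathfrak{g}_0$, on which the compact ideals act trivially. Its dual also occurs.

The Lie algebras \eqref{list} are pairwise non-isomorphic. An automorphism of any of them preserves or dualizes the standard representation. Triality causes no exception for $\mathfrak{so}(2,6)$, since the half-spin representations are not real. We conclude that the space of flat homomorphisms
$$I=\mathrm{Hom}_{M^+}(T_\Q,T'_\Q)$$
is nonzero.

By the theorem of the fixed part, $I$ is a Hodge structure of weight 0. A nonzero element of $I_\com$ of type $(p,-p)$ maps some $T_\sigma$ isomorphically onto some $T'_\tau$ and shifts the Hodge numbers by $p$. The numbers $(h^{2,0},h^{1,1},h^{0,2})$ of the summands all have one of the forms
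$$(0,n,0),\quad (1,k,1),\quad (1,k,0),\quad (0,k,1)$$
with $n\geq 3$ and $k\geq 2$. No such triple is a nontrivial shift of another. Hence, $I$ has type $(0,0)$. A nonzero element of $I$ is then a morphism of variations of Hodge structure, and is an isomorphism by irreducibility.
\end{proof}

\section{Heights}\label{hts}

\subsection{Overview}
We assume here that the families are defined over a number field $K$. We are free to enlarge $K$, to remove finitely many points from $C$, and to pass to a finite \'etale cover. The letter $c$ denotes positive constants which depend only on the families and on fixed auxiliary choices, and which may change from line to line.

Heights $h$ are absolute and logarithmic. The height of a polynomial is the projective height of its coefficients. On $C$, we use a nonnegative Weil height for an ample divisor on the completion. For every fixed nonconstant map $u$ from $C$ to a projective space,
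\begin{equation}\label{cmp}
h(u(\xi))\leq c\,(h(\xi)+1),\qquad h(\xi)\leq c\,(h(u(\xi))+1).
\end{equation}

\begin{Proposition}\label{ht}
Every $\xi\in\NL(\pi)$ is algebraic and satisfies
$$[K(\xi):K]\leq\Delta(\xi)^c,\qquad h(\xi)\leq\Delta(\xi)^c.$$
\end{Proposition}

The reflection in a class $\beta\in N_\xi$ fixes the period of $X_\xi$ but moves the nearby periods. So $\xi$ is an isolated fixed point of a Hecke correspondence. We will bound an equation for the correspondence.

\subsection{Kuga-Satake varieties}\label{ks}
Let $H$ be the full Clifford algebra of $T$ over $\Z$, with the relation
$$v^2=-\lan v,v\ran .$$
The rank of $H$ is $2g=2^b$. Let $x\mapsto x^*$ be the anti-involution fixing $T$, and let $\tr$ be the trace of left multiplication.

Let $\mathcal{D}$ be the component of the period domain containing $\omega(\widetilde{C})$. A point $w\in\mathcal{D}$ is spanned by $e_1+ie_2$ with $e_1,e_2\in T_\R$ orthonormal. Left multiplication by
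$$J_w=e_1e_2$$
is a complex structure on $H_\R$ which determines $w$. For a suitable fixed pair of orthogonal positive vectors $f_1,f_2\in T$, the form
$$\psi(x,y)=\tr(f_1f_2\,x^*y)$$
polarizes the torus $A_w=(H_\R/H,J_w)$ for all $w\in\mathcal{D}$.

Let $\mathcal{A}$ be the fine moduli space of $g$-dimensional abelian varieties with a polarization of the degree of $\psi$ and a full level 3 structure. A basis of $H/3H$ yields a map $\mathcal{D}\to\mathcal{A}$. The map is locally injective, since $\mathcal{D}$ injects into Siegel space and the level 3 group acts freely there. After a finite \'etale cover of $C$, the period map induces a nonconstant morphism
$$\kappa:C\to\mathcal{A},\qquad \xi\mapsto[A_\xi].$$
The Kuga-Satake morphism $\kappa$ is defined over $\Qb$, see \cite{An2,Ma}. We take it to be defined over $K$.

Embed $\mathcal{A}\subset\proj^r$ over $K$ by Siegel modular forms of a fixed large weight. Let $h_F$ be the stable Faltings height, normalized by an additive constant so that $h_F\geq 1$ in dimension $g$. By Faltings \cite{Fa},
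\begin{equation}\label{fal}
h([A])\leq c\,h_F(A),\qquad h_F(A)\leq c\,(h([A])+1),
\end{equation}
and, for an isogeny $\varphi:A\to A_1$,
\begin{equation}\label{iso}
h_F(A_1)\leq h_F(A)+\tfrac{1}{2}\log\deg\varphi .
\end{equation}
After a linear change of the coordinates $x_0,\ldots,x_r$ and after shrinking $C$, we may assume that $x_0$ vanishes nowhere on $\kappa(C)$ and that each of the functions
$$u_j=x_j/x_0,\qquad 1\leq j\leq r,$$
is nonconstant on $\kappa(C)$.

\subsection{Reflections}
For $m\geq 2$, let $Y_m\to C$ parameterize triples $(\xi,[A_1],\varphi)$, where $[A_1]\in\mathcal{A}$ and
$$\varphi:A_\xi\to A_1$$
is an isogeny with kernel in $A_\xi[m]$ which pulls back the polarization of $A_1$ to $m$ times that of $A_\xi$. Over a given $\xi$, such a triple is determined by a subgroup of $(\Z/m\Z)^{2g}$ and a level structure. Hence, $Y_m\to C$ is a finite \'etale morphism defined over $K$ of degree at most $c\,m^{4g^2}$. The source and target of $\varphi$ give two morphisms
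$$p_1,p_2:Y_m\to\mathcal{A}\subset\proj^r .$$

On the completion of each component of $Y_m$, the maps $p_1$ and $p_2$ pull back $\mathcal{O}(1)$ to line bundles of the same degree. Indeed, the degree is a fixed multiple of the Hodge degree, which is invariant under isogeny in characteristic 0. Let $D$ be the sum of these degrees over all the components. Then,
$$D\leq m^c.$$

\begin{Lemma}\label{ref}
Let $\beta\in N_\xi$ satisfy $\lan\beta,\beta\ran=-m<0$. There is a point $y\in Y_m$ over $\xi$ for which $p_1(y)=p_2(y)$, but $p_1\neq p_2$ on the component containing $y$.
\end{Lemma}

\begin{proof}
Let $R$ be the reflection of $T_\Q$ in $\beta$. Since $\beta$ is negative, $R$ preserves $\mathcal{D}$. In the Clifford algebra, $\beta^2=m$ and $\beta v\beta^{-1}=-Rv$ for $v\in T_\R$. Therefore,
$$\beta J_w\beta^{-1}=J_{Rw},\qquad \psi(\beta x,\beta x')=m\,\psi(x,x').$$
Left multiplication by $\beta$ is thus an isogeny $A_w\to A_{Rw}$ of the type required in the definition of $Y_m$. Taking $w=\omega(z)$ for $z$ near $\xi$, we obtain a local section of $Y_m\to C$. Let $y$ be its value at $\xi$. As $R\,\omega(\xi)=\omega(\xi)$, we have $p_1(y)=p_2(y)$.

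Suppose $p_1=p_2$ near $y$. By the local injectivity of $\mathcal{D}\to\mathcal{A}$, the line $\omega(z)$ is preserved by $R$ for all $z$ near $\xi$. An isotropic eigenline of $R$ lies in $\beta^\perp$. So $\lan\beta,\omega\ran$ vanishes identically, which is impossible.
\end{proof}

\subsection{A modular equation}
Let $u$ be one of the functions $u_j$. Let $Y\subset Y_m$ be the union of the components on which $x_0\circ p_2$ is not identically zero and on which
$$u\circ p_1\neq u\circ p_2 .$$
The curve $Y$ is defined over $K$. Assume $Y$ is nonempty, and let
$$F(U,V)=\sum_{i=0}^{e}F_i(U)\,V^i\in K[U,V],\qquad F_e\neq 0,$$
be a reduced equation for the closure of the image of $(u\circ p_1,u\circ p_2)$ in the affine plane. The degree of $F$ in each variable is at most $D$. Since $u\circ p_1$ is nonconstant on every component, the $F_i$ have no common factor. By the choice of $Y$, the polynomial $F$ is not divisible by $U-V$.

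\begin{Lemma}\label{eqn}
$h(F)\leq m^c$.
\end{Lemma}

\begin{proof}
Call a positive integer $a$ {\em good} if
\begin{enumerate}
\item[$\bullet$] $u\circ\kappa$ does not take the value $a$ at a puncture of $C$,
\item[$\bullet$] $x_0\circ p_2$ vanishes at no point of $Y$ where $u\circ p_1=a$,
\item[$\bullet$] $F_e(a)\neq 0$.
\end{enumerate}
At most $c+2D$ integers are excluded. We may therefore choose $2D+1$ good integers, all at most $m^c$.

Let $a$ be one of them. Since $Y$ is finite over $C$, every root of $F(a,V)$ has the form $u(p_2(y))$ for a point $y\in Y$ satisfying $u(p_1(y))=a$. The isogeny attached to $y$ has degree at most $m^{2g}$. By \eqref{cmp}, \eqref{fal}, and \eqref{iso},
$$h\big(u(p_2(y))\big)\leq h(p_2(y))\leq c\,(\log a+\log m)\leq c\log m .$$
Up to sign, the numbers
$$\lambda_i(a)=F_i(a)/F_e(a)\in K$$
are elementary symmetric functions of these roots. So $h(\lambda_i(a))\leq m^c$.

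Consider the linear equations
\begin{equation}\label{lin}
G_i(a)=\lambda_i(a)\,G_e(a),
\end{equation}
for $0\leq i<e$ and the chosen integers $a$, in unknown polynomials $G_0,\ldots,G_e$ of degree at most $\deg_UF$. For any solution, $G_iF_e-F_iG_e$ has degree at most $2D$ and has $2D+1$ roots, so vanishes. Hence, $(G_i)$ is a multiple of $(F_i)$ by a rational function of $U$. The multiplier is a polynomial because the $F_i$ are coprime, and is constant by the degree bound.

The solution space of \eqref{lin} is thus the line spanned by $F$. The number of equations, the number of unknowns, and the heights of the coefficients are all at most $m^c$. Cramer's rule gives the bound.
\end{proof}

\subsection{Proof of Proposition \ref{ht}}
Let $m=\Delta(\xi)$, and let $y$ be the point given by Lemma \ref{ref}. The functions $u_j$ separate the points of $\mathcal{A}$ where $x_0\neq 0$. So $y\in Y$ for some choice $u=u_j$. Both $u\circ p_1$ and $u\circ p_2$ are regular at $y$ with value $u(\kappa(\xi))$. Hence, $u(\kappa(\xi))$ is a root of
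$$F(U,U)\in K[U].$$
This polynomial is nonzero, of degree at most $2D$, and of height at most $m^c$ by Lemma \ref{eqn}. The degree and height of $u(\kappa(\xi))$ are therefore at most $m^c$. Since $u\circ\kappa$ is one of finitely many fixed nonconstant functions, the same holds for $\xi$. \qed

\subsection{Proof of Theorem \ref{t4}}
We use the endomorphism estimate of Masser and W\"ustholz \cite{MW}, see also \cite{GR} for explicit dependence on the field.

\vspace{8pt}
\noindent{\bf Theorem (\cite{MW}).} {\em Fix a dimension and a polarization degree. There is a constant $c$ such that, for every polarized abelian variety $A$ with these invariants over a number field $k$, the discriminant of $\mathrm{End}(A_{\overline{k}})$ for the Rosati form $\tr(f_1f_2^\dagger)$ is at most}
$$c\,\max\big(1,\,[k:\Q],\,h_F(A)\big)^c.$$

\vspace{4pt}
Apply Section \ref{ks} to the family $\pi'$. For $\xi\in\NL(\pi)$, the variety $A'_\xi$ is defined over $K(\xi)$. By Proposition \ref{ht}, \eqref{cmp}, and \eqref{fal}, the discriminant of $\mathrm{End}(A'_\xi)$ is at most $\Delta(\xi)^c$. The Rosati form is positive definite, with denominators bounded in terms of the polarization degree. By Minkowski's second theorem, $\mathrm{End}(A'_\xi)\otimes\Q$ is spanned by endomorphisms $f$ satisfying
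$$\|f\|^2=\tr(ff^\dagger)\leq\Delta(\xi)^c.$$

Left multiplication is an embedding of Hodge structures
$$T'_\Q(1)\subset\mathrm{End}(H'_\Q).$$
The elements $v\in T'_\Q$ are self-adjoint for $\psi'$ and satisfy
$$\tr(v^2)=-2g'\lan v,v\ran .$$
Let $P:\mathrm{End}(H'_\Q)\to T'_\Q(1)$ be the orthogonal projection for the trace form. The projection is a morphism of Hodge structures whose denominator is independent of $\xi$. It maps the space $\mathrm{End}(A'_\xi)\otimes\Q$ of Hodge classes onto $N'_\xi\otimes\Q$. For an endomorphism $f$,
$$\|Pf\|^2=\tr\big((Pf)^2\big)=\tr(f\cdot Pf)\leq\|f\|\cdot\|Pf\|$$
by the Cauchy-Schwarz inequality. A fixed integer multiple of $P$ therefore carries the spanning endomorphisms above to the required classes. \qed

\section{Theorems 2 and 3}\label{cnt}

\subsection{Counting}
We need the following version of the Pila-Wilkie theorem \cite{PW}, due to Habegger and Pila \cite[Corollary 7.2]{HP2}. Definability refers to the o-minimal structure $\R_{an,\exp}$.

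\vspace{8pt}
\noindent{\bf Theorem (\cite{HP2}).} {\em Let $Z\subset\R^n\times\R^{n'}$ be definable, and let $\epsilon>0$. There is a constant $c$ with the following property. Suppose that, for some $Q\geq 1$, more than $c\,Q^\epsilon$ points $z\in\R^{n'}$ admit a rational vector $v$ of multiplicative height at most $Q$ with $(v,z)\in Z$. Then there is a continuous path $(v(t),z(t))$ in $Z$ for which $v$ is semialgebraic and $z$ is not constant.}

\subsection{Proof}
We prove the two results together, setting $\pi'=\pi$ for Theorem \ref{t3}. Let $\Sigma(B)$ be the set to be counted. By Theorem \ref{t4} and Lemma \ref{prop}, every $\xi\in\Sigma(B)$ carries a proper pair
$$(\beta,\gamma)\in N_\xi\times N'_\xi,\qquad -\lan\beta,\beta\ran\leq B,\quad -\lan\gamma,\gamma\ran\leq B^c.$$
For Theorem \ref{t3}, we take $\gamma$ not proportional to $\beta$, so the pair spans a definite plane.

After a finite \'etale cover, we may assume the local monodromies are unipotent. Cover $C$ by finitely many relatively compact disks and finitely many sectors at the punctures. It suffices to count the points of $\Sigma(B)$ in one such region $\Phi$. Fix flat integral bases of $T$ and $T'$ over $\Phi$. By the nilpotent orbit theorem \cite{Sc}, the restrictions of $\omega$ and $\omega'$ to $\Phi$ are definable.

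We claim the coordinates of $\beta$ and $\gamma$ in these bases are at most $B^c$. The squared Hodge norm of a class in $N_\xi$ or $N'_\xi$ is minus its self-intersection. On a disk, the claim follows by compactness. On a sector, let $z$ be a rational function over $\Qb$ which is a local coordinate at the puncture. By Schmid's norm estimates \cite{Sc}, the flat and Hodge norms differ by a factor of at most $c\,(\log|z|^{-1})^c$. By Liouville's inequality and Proposition \ref{ht},
$$\log|z(\xi)|^{-1}\leq[\Q(z(\xi)):\Q]\cdot h(z(\xi))\leq B^c,$$
and the claim follows here as well.

Consider the definable set $Z\subset T_\R\times T'_\R\times\Phi$ of triples $(\beta,\gamma,\xi)$ for which $(\beta,\gamma)$ is proper and
$$\lan\beta,\omega(\xi)\ran=\lan\gamma,\omega'(\xi)\ran=0.$$
If the desired bound fails, the counting theorem provides a path
$$(\beta(t),\gamma(t),\xi(t))\in Z$$
with $(\beta(t),\gamma(t))$ semialgebraic and $\xi(t)$ not constant. The pairs $(\beta(t),\gamma(t))$ lie in a complex algebraic subset
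$$\Lambda\subset T_\com\times T'_\com$$
of dimension at most 1. The union of the loci $\Omega(\beta,\gamma)$ over the proper pairs of $\Lambda$ is constructible of dimension at most $\dim\Omega-1$. Let $\Omega^*\subsetneq\Omega$ be its closure.

The holomorphic map $(\omega,\omega')$ sends the nonconstant path $\xi(t)$ into $\Omega^*$. By the identity theorem, the whole period curve lies in $\Omega^*$, contrary to the definition of $\Omega$. \qed

\section{Theorem 1}\label{spe}

\subsection{Spreading out}
Let $\pi$ and $\pi'$ be complex families. There exist a nonsingular irreducible variety $S$ over $\Qb$, a smooth family of curves $\mathcal{C}\to S$, and two smooth projective $K3$ fibrations over $\mathcal{C}$, all defined over $\Qb$, which restrict to the given data over a point $s_0\in S(\com)$. We may take $s_0$ to lie on no proper $\Qb$-subvariety. After shrinking $S$, the map $\mathcal{C}(\com)\to S(\com)$ is a topological fiber bundle.

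For $s$ near $s_0$, the fibrations $\pi_s$ and $\pi'_s$ over $\mathcal{C}_s$ have the same monodromy as $\pi$ and $\pi'$. By Lemma \ref{top}, they are families in our sense, with the same
$$\rho,\ \rho',\ T,\ T',\ M,\ M',\ M^+.$$

\begin{Proposition}\label{many}
Let $U\subset C$ be a nonempty Euclidean open set. There exist a point $s\in S(\Qb)$ near $s_0$ and a constant $c>0$ with the following property. For all large $B$, there are at least $cB$ points $\eta\in\NL(\pi_s)$ with $\Delta(\eta)\leq B$, each of which satisfies
$$\mathrm{rank}\,N_\eta\geq\mathrm{rank}\,N_\xi,\qquad \mathrm{rank}\,N'_\eta\geq\mathrm{rank}\,N'_\xi$$
for some $\xi\in\NL(\pi)\cap U$ depending on $\eta$.
\end{Proposition}

\begin{proof}
We make Green's density argument quantitative. Choose a point of $U$ where the period map is an immersion. Let $(z,s)$ be local coordinates on $\mathcal{C}$ in which the point is $(0,s_0)$, and let $\omega(z,s)$ be a holomorphic generator of the period line. At $(0,s_0)$, the derivative $\partial_z\omega$ has nonzero $(1,1)$-component. So there is a real $(1,1)$-class $\beta_0\in T_\R$ with
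$$\lan\beta_0,\partial_z\omega(0,s_0)\ran\neq 0.$$
By the implicit function theorem, there are a bounded neighborhood $O\subset T_\R\setminus\{0\}$ of $\beta_0$, a polydisk $W$ about $s_0$, and a disk in $U$ about $z=0$, such that
$$\lan\beta,\omega(z,s)\ran=0$$
has a unique solution $z=z_\beta(s)$ in the disk for all $\beta\in\R_{>0}\cdot O$ and $s\in W$. The solution is holomorphic in $s$.

Fix $s\in W\cap S(\Qb)$. For large $t$, the set $tO$ contains at least $c_1t^b$ integral classes $\beta$, each with $|\lan\beta,\beta\ran|\leq c_2t^2$. The classes giving the same point $z_\beta(s)$ lie in a real subspace of codimension 2. Such a subspace projects injectively onto some set of $b-2$ coordinates, so there are at most $c_3t^{b-2}$ of them. We obtain at least $(c_1/c_3)\,t^2$ distinct points
$$\eta=(z_\beta(s),s)\in\NL(\pi_s),\qquad \Delta(\eta)\leq c_2t^2.$$

We now compare $\eta$ with $\xi=(z_\beta(s_0),s_0)\in\NL(\pi)\cap U$. Let $\mathcal{Z}\subset\mathcal{C}$ be the smallest closed $\Qb$-subvariety containing $\xi$. Picard ranks do not drop under specialization, so it is enough to prove $\eta\in\mathcal{Z}$.

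All fibers of the first fibration over $\mathcal{Z}$ have Picard rank greater than $\rho$, so $\mathcal{Z}\neq\mathcal{C}$. Since $s_0$ is generic, $\mathcal{Z}$ dominates $S$. Hence, $\mathcal{Z}\to S$ is generically finite, and is \'etale at the generic point $\xi$. The line bundle of class $\beta$ on $X_\xi$ is defined over a finite extension of $\Qb(\mathcal{Z})$, so extends over an \'etale neighborhood of $\xi$ in $\mathcal{Z}$. The germ of $\mathcal{Z}$ at $\xi$ therefore lies in the graph of $z_\beta$, and the two germs agree by dimension. By analytic continuation over $W$, the whole graph lies in $\mathcal{Z}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
An isogeny identifies $N_\xi\otimes\Q$ with $N'_\xi\otimes\Q$ for every $\xi$. So (iii) implies (ii), which implies (i).

Assume (i). Then all the points $\eta$ of Proposition \ref{many} lie in
$$\NL(\pi_s)\cap\NL(\pi'_s).$$
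Their number grows at least linearly in $B$. By Theorem \ref{t2}, the families $\pi_s$ and $\pi'_s$ are not independent. Hence, neither are $\pi$ and $\pi'$. So far, no assumption on smallness has been used. Proposition \ref{dep} now yields (iii). \qed

\subsection{Proof of Corollary \ref{c1}}
Suppose $N_\xi$ has rank at least 2 for all $\xi\in\NL(\pi)\cap U$. Then $N_\eta$ has rank at least 2 for all the points $\eta$ of Proposition \ref{many}. This contradicts Theorem \ref{t3} for $\pi_s$. \qed

\section{Quartic pencils}\label{qua}

\subsection{Vanishing cycles}
The local monodromy of a Lefschetz pencil of quartics at a nodal member is the reflection in a vanishing cycle $\delta$ of square $-2$. By Lefschetz theory, the vanishing cycles generate the integral primitive cohomology. The monodromy group has finite index in the orthogonal group of the primitive lattice \cite{Be}. By Lemma \ref{top}, $T$ is the primitive lattice, of rank 21. Since $M=SO(T_\Q)$, the pencil is not small.

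\subsection{Proof of Corollary \ref{c2}}
Let $C\subset\proj^1$ be the locus where both pencils are nonsingular. By Theorem \ref{t1}, there is an isomorphism
$$\varphi:T_\Q\to T'_\Q$$
of variations of Hodge structure on a finite Galois cover of $C$. By Schur's lemma, $\varphi$ is unique up to scale and multiplies the intersection form by a constant $\mu$. Uniqueness gives a character $\chi:\pi_1(C)\to\{\pm1\}$ satisfying
$$\varphi\circ g_T\circ\varphi^{-1}=\chi(g)\,g_{T'},\qquad g\in\pi_1(C).$$

If $g$ is a loop about a puncture, each of $g_T$ and $g_{T'}$ is the identity or a reflection, and has trace 21 or 19. Hence, $\chi(g)=1$, and $g_T$ is a reflection exactly when $g_{T'}$ is. The two pencils therefore have the same singular parameters. Such loops generate $\pi_1(C)$, so $\varphi$ is defined over $C$.

Since $\varphi$ intertwines the reflections, $\varphi(\delta)=a_\delta\,\delta'$ for corresponding vanishing cycles, with $a_\delta\in\Q$ and $a_\delta^2=\mu$. After rescaling $\varphi$, we have $\mu=1$ and
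$$\varphi(\delta)=\pm\delta'.$$
So $\varphi$ is a Hodge isometry of the integral primitive lattices at every $\xi\in C$.

The discriminant group of the primitive lattice is $\Z/4\Z$, whose only automorphisms are $\pm1$. Hence, one of $\pm\varphi$ extends to a Hodge isometry
$$H^2(X_\xi,\Z)\to H^2(X'_\xi,\Z)$$
matching the hyperplane classes. By the global Torelli theorem \cite{PS}, the two quartics are projectively equivalent. \qed

\section{Finiteness}\label{fin}
The following statement is a special case of the Zilber-Pink conjecture. We have not proven it.

\begin{Conjecture}
For independent families, $\NL(\pi)\cap\NL(\pi')$ is finite. A family with $M=SO(T_\Q)$ has only finitely many fibers of Picard rank at least $\rho+2$.
\end{Conjecture}

Our results show what a counterexample over a number field $K$ must look like. The $K$-conjugates of an exceptional point $\xi$ are exceptional and have the same value of $\Delta$. By Theorems \ref{t2} and \ref{t3},
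$$[K(\xi):K]=O(\Delta(\xi)^\epsilon).$$
On the other hand, the endomorphism argument in the proof of Theorem \ref{t4}, applied to $\pi$ itself, gives
$$\Delta(\xi)\leq c\,\max\big([K(\xi):K],\,h(\xi)\big)^c.$$
So all but finitely many exceptional points have height at least a fixed positive power of $\Delta(\xi)$. The Conjecture over $\Qb$ would follow if the exponent in the height bound of Proposition \ref{ht} could be made arbitrarily small. The interpolation argument does not achieve this, since it bounds the height of one point by the height of a whole correspondence.

\end{document}
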